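\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{introthm}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\DCP}{\mathcal{DCP}}
\newcommand{\A}{\mathcal{A}}

\begin{document}

\title[Rooted teeth and the double commutant property]{Rooted teeth and the double commutant property: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
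A compact space $K$ has the double commutant property if the double commutant of each multiplication operator on $C(K)$ is the closed unital algebra generated by that operator. Kitover recently established this property for a class of continua built from locally connected parts and rooted families of arcs, and for their open images. We give a short, self-contained proof of his theorem, which also shows that one of its four hypotheses is superfluous. The main simplification is to compare two functions $f$ and $g$ through the planar set $(f,g)(K)$. The same method gives an elementary proof for the Cantor grid, and shows that solenoids and the buckethandle continuum have the property.
\end{abstract}

\maketitle

\section{Introduction}

By von Neumann's theorem~\cite{N}, the double commutant of a self-adjoint operator on a Hilbert space is the strong closure of the polynomials in that operator. De Pagter and Ricker~\cite{PaR} showed that for multiplication operators on other function spaces the analogous statement is sometimes true and sometimes false. We consider the space $C(K)$ of real continuous functions on a compact metrizable space $K$. Let $M_f$ be the operator of multiplication by $f\in C(K)$, and let $\A_f$ be the norm closure of the polynomials in $M_f$. One writes $K\in\DCP$, and says that $K$ has the \emph{double commutant property}, if $\{M_f\}''=\A_f$ for all $f\in C(K)$.

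This property has been studied in three papers of Kitover.
\begin{itemize}
\item In~\cite{Ki10} it is proved for locally connected continua, and shown to fail for the $\sin(1/x)$ continuum.
\item In~\cite{Ki13} it is proved for some continua that are not locally connected, such as the broom.
\item The main theorem of~\cite{Ki26} is a general sufficient condition, which covers these positive results as well as the Cantor comb and all cones. The Cantor grid is treated there by a separate argument.
\end{itemize}
Our purpose is to give a simpler proof of the results in the last item.

\subsection*{Teeth and star points}
The following terms come from~\cite{Ki26}.

\begin{definition}\label{d:tooth}
Let $K$ be a continuum.
\begin{enumerate}[(i)]
\item $L(K)$ is the union of all locally connected open subsets of $K$.
\item Let $U$ be a nonempty open subset of a compact metrizable space, and let $J$ be $(0,1)$ or $(0,1]$. A continuous map $h:U\times[0,1]\to K$ whose restriction to $U\times J$ is an open embedding is a \emph{tooth chart}. For $y\in U$, the set $h(\{y\}\times J)$ is an \emph{open tooth} with \emph{root} $h(y,0)$.
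\item Let a family of tooth charts be given. Then $v\in K$ is a \emph{star point} if there is a base of open neighbourhoods $S$ of $v$ with the following property: for each $p\in S\setminus\{v\}$ some arc $A\subseteq S$ from $v$ to $p$ lies, apart from $v$, in a single open tooth.
\end{enumerate}
\end{definition}

\subsection*{Main results}

\begin{introthm}\label{ti:teeth}
Let $K$ be a continuum with a (possibly empty) family of tooth charts. Assume:
\begin{enumerate}[(a)]
\item each arc component $P$ of $K$ is dense or satisfies $P\subseteq\cl\Int P$;
\item each root, and each point of $K$ that lies on no open tooth, belongs to $\cl L(K)$ or is a star point.
\end{enumerate}
Then $K$ and all its open images are in $\DCP$.
\end{introthm}

This contains~\cite[Theorem~2]{Ki26}. Hypothesis (1) of that theorem is our (a), which holds in particular for arc connected $K$. Its hypotheses (2) and (4) together imply (b). Its hypothesis (3), which restricts the way in which teeth meet small neighbourhoods of points outside them, is not needed.

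Let $C$ be the ternary Cantor set. The next result is~\cite[Theorem~3]{Ki26}.

\begin{introthm}\label{ti:grid}
The Cantor grid $G=(C\times[0,1])\cup([0,1]\times C)$ belongs to $\DCP$.
\end{introthm}

With little extra work the method settles two cases left open in~\cite[Section~5]{Ki26}.

\begin{introthm}\label{ti:sol}
All solenoids and the buckethandle continuum belong to $\DCP$.
\end{introthm}

\subsection*{Comparison with the earlier proof}
Given $M_g\in\{M_f\}''$, one has to show that $g$ is constant on every fibre of $f$. Let $\Sigma$ be the union of the fibres on which it is constant. The proof in~\cite{Ki26} works with the set $K\setminus\cl\Sigma$. Its most delicate step, \cite[Lemma~4.21]{Ki26}, carries values of $g$ across this set. It follows the plateaus of $f$ along the teeth and selects points of continuity of the function that records where they end. Hypothesis (3) serves to exclude the points at which this cannot be done.

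We take the closure in the plane instead. With $\varphi=(f,g):K\to\R^2$, let
\begin{equation}\label{e:Omega}
\Omega=\{k\in K:\ \varphi(k)\notin\cl\varphi(\Sigma)\}.
\end{equation}
This open set is a union of fibres of $\varphi$, and $\varphi$ turns out to be locally constant along teeth inside it. Hence a tooth that meets $\Omega$ cannot leave it, and its root lies in $\Omega$. Condition (b) then gives $\Omega=\emptyset$ at once, and the step just described disappears.

There are three further savings. First, we express the commutation condition in terms of open maps. The required operators are then obtained from partitions of unity, without measures, set-valued maps or Michael's selection theorem, and the assertion about open images is immediate. Second, one proposition treats both locally connected sets and teeth. Third, for the grid a subdivision into four squares replaces the Cantor function, the separation theorems for the plane and the boundary bumping used in~\cite[Lemma~4.29]{Ki26}.

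Several ideas are retained from~\cite{Ki10,Ki26}: collapsed levels, sets on which $f$ is open, crossing points and the use of Baire's theorem to find them, local retractions, and the arguments at star points and for arc components. We indicate them where they occur and prove all that we use.

\subsection*{Organization}
Section~\ref{s:char} reduces the problem to topology. Section~\ref{s:local} contains the local part of the argument. Section~\ref{s:main} contains the global part and the proofs of the three theorems. Section~\ref{s:problems} records what remains open.

\subsection*{Notation and terminology}
$K$ is a compact space with a metric $d$; it is a \emph{continuum} if it is connected. An \emph{open image} of $K$ is a Hausdorff space onto which $K$ is mapped by an open continuous map. Such a space is again compact and metrizable. For $u\in C(K)$ we write $\supp u=\cl\{u\ne0\}$ and $\omega_u(\delta)=\sup\{|u(k)-u(s)|:d(k,s)\le\delta\}$. The fibres of $f$ are denoted by $Z_t=f^{-1}(t)$.

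\section{Open maps and the double commutant}\label{s:char}

\begin{definition}\label{d:adm}
Let $f,g\in C(K)$. We call $g$ \emph{$f$-admissible} if
\[
f\circ\alpha=f\circ\beta\quad\Longrightarrow\quad g\circ\alpha=g\circ\beta
\]
whenever $E$ is a topological space, $\alpha,\beta:E\to K$ are continuous, and $\alpha$ is open.
\end{definition}

The next lemma is a form of the harder half of~\cite[Theorem~1]{Ki26}; see Remark~\ref{r:equiv}. Successive refinement of partitions of unity, on which its proof rests, is a classical device in the theory of selections and averaging operators; compare~\cite{Mi66,Di70,Di73}.

\begin{lemma}\label{l:operator}
If $M_g\in\{M_f\}''$, then $g$ is $f$-admissible.
\end{lemma}

\begin{proof}
Let $\alpha,\beta$ be as in Definition~\ref{d:adm}, with $f\circ\alpha=f\circ\beta$. Fix $z\in E$ and an open neighbourhood $V$ of $z$. Choose $\psi\in C(K)$ with $0\le\psi\le1$, $\psi(\alpha(z))=1$ and $\supp\psi\subseteq\alpha(V)$.

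Call $(\chi,W)$ a \emph{piece} if $W\subseteq E$ is nonempty and open, $0\le\chi\in C(K)$, and $\supp\chi\subseteq\alpha(W)$. For any $\delta>0$, a piece splits into finitely many pieces $(\chi_j,W_j)$ with $\sum_j\chi_j=\chi$, $W_j\subseteq W$ and $\diam\beta(W_j)\le\delta$. Indeed, the open sets $\alpha(W')$, where $W'\subseteq W$ is open and $\diam\beta(W')\le\delta$, cover $\supp\chi$, and we multiply $\chi$ by a partition of unity subordinate to a finite subcover.

Start from $(\psi,V)$ and split repeatedly, using $\delta=1/n$ to produce the pieces $(\chi_{n,i},W_{n,i})$ of the $n$th generation. Choose $s_{n,i}\in\beta(W_{n,i})$ and put
\[
T_nu=\sum_i u(s_{n,i})\,\chi_{n,i},\qquad u\in C(K).
\]
Then $T_n\mathbf1=\psi$, $\|T_n\|\le1$, and $\|T_mu-T_nu\|\le\omega_u(1/n)$ for $m\ge n$. So $T_n$ converges strongly to a bounded operator $T$. If $\chi_{n,i}(k)\ne0$, then $f(k)\in f(\alpha(W_{n,i}))=f(\beta(W_{n,i}))$, whence $|f(k)-f(s_{n,i})|\le\omega_f(1/n)$. Therefore
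\[
\|T_n(fu)-f\,T_nu\|\le\omega_f(1/n)\,\|u\|.
\]
Thus $T$ commutes with $M_f$, hence with $M_g$, and $Tg=g\,T\mathbf1=g\psi$. In particular, $g(\alpha(z))$ is the limit of the numbers $(T_ng)(\alpha(z))$, each of which is a convex combination of values of $g\circ\beta$ on $V$. As $V$ is an arbitrary open neighbourhood of $z$, we get $g(\alpha(z))=g(\beta(z))$.
\end{proof}

\begin{corollary}\label{c:reduce}
Suppose that for each $f\in C(K)$ all $f$-admissible functions are constant on the fibres of $f$. Then $K$ and all its open images are in $\DCP$.
\end{corollary}

\begin{proof}
Let $p:K\to D$ be an open continuous surjection, possibly the identity. Let $f\in C(D)$ and $S\in\{M_f\}''$. Since $S$ commutes with all multiplication operators, $S=M_g$ with $g=S\mathbf1$. By Lemma~\ref{l:operator}, $g$ is $f$-admissible. Then $g\circ p$ is $(f\circ p)$-admissible, because $p\circ\alpha$ is open whenever $\alpha$ is. So $g\circ p$ is constant on the fibres of $f\circ p$, that is, $g$ is constant on the fibres of $f$. As $f:D\to f(D)$ is a quotient map, $g$ is a continuous function of $f$, and $S\in\A_f$ by the Weierstrass theorem. The inclusion $\A_f\subseteq\{M_f\}''$ is obvious.
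\end{proof}

\begin{remark}\label{r:equiv}
In~\cite{Ki26}, $g$ is called $f$-admissible if it is constant on the values of the largest lower semicontinuous map $\Psi$ with $k\in\Psi(k)\subseteq Z_{f(k)}$. The two definitions agree, although we shall not need this. If $\alpha$ is open and $f\circ\alpha=f\circ\beta$, then $k\mapsto\{k\}\cup\beta(\alpha^{-1}(k))$ is lower semicontinuous and satisfies these inclusions. Conversely, one can take for $\alpha$ and $\beta$ the two projections of the graph of $\Psi$.
\end{remark}

\subsection*{Standing conventions}
In the rest of the paper $f\in C(K)$, $g$ is $f$-admissible, and $\varphi=(f,g)$. As in~\cite{Ki26}, we call a level $t$ \emph{collapsed} when $g$ is constant on $Z_t$, and write $\Sigma$ for the union of the corresponding fibres. The set $\Omega$ is given by~\eqref{e:Omega}. It is open, it is disjoint from $\Sigma$, and it is a union of fibres of $\varphi$. By Corollary~\ref{c:reduce}, our task is to show that all levels are collapsed.

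\section{Collapsed levels and local products}\label{s:local}

\begin{lemma}[{cf.~\cite[Lemma~1.13]{Ki10}, \cite[Lemma~3.3]{Ki26}}]\label{l:collapse}
\leavevmode
\begin{enumerate}[(i)]
\item If $f$ is constant on a nonempty open set $O$, then $O\subseteq\Sigma$. In particular, $\Omega$ contains no such set.
\item If $R\subseteq K$ and $f|_R:R\to\R$ is an open map, then $R\subseteq\Sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $f\equiv t$ on $O$ and fix $k\in O$. For $s\in Z_t$, apply Definition~\ref{d:adm} to the inclusion $\alpha:O\to K$ and the constant map $\beta\equiv s$. This gives $g(s)=g(k)$.

(ii) Let $\alpha,\beta$ be the coordinate projections of $E=\{(k,s)\in K\times R:f(k)=f(s)\}$. For open $V,W\subseteq K$ the set $\alpha(E\cap(V\times W))=V\cap f^{-1}(f(R\cap W))$ is open. So $\alpha$ is open, and $g(k)=g(s)$ for all $(k,s)\in E$.
\end{proof}

By a \emph{box} we mean a nonempty open subset of $K$ identified homeomorphically with a product $U\times X$, where $X$ is connected and locally connected. Its \emph{plaques} are the sets $\{y\}\times X$. Both factors embed as closed subsets of the box, so they are locally compact, metrizable and second countable. Every open tooth is a plaque. So is every nonempty connected, locally connected open set: take $U$ to be a point.

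\begin{proposition}\label{p:plaque}
If a plaque $\Pi$ meets $\Omega$, then $\varphi$ is constant on $\cl\Pi$, and hence $\cl\Pi\subseteq\Omega$.
\end{proposition}

Step~1 of the proof merges the arguments of~\cite[Lemmas~3.6, 3.11, 3.14 and Proposition~3.15]{Ki26}. Step~2 is where definition~\eqref{e:Omega} matters.

\begin{proof}
\emph{Step 1: a box $U\times X$ contained in $\Omega$.} Let $R$ be the set of its \emph{crossing points}, that is, of points $(y,x)$ such that in every neighbourhood of $x$ the function $f(y,\cdot)$ takes values both below and above $f(y,x)$. We claim:

\smallskip
$(\ast)$ \emph{if $U'\subseteq U$ is open, $X'\subseteq X$ is open and connected, and $f(y_0,a)<t<f(y_0,b)$ for some $y_0\in U'$ and $a,b\in X'$, then $t\in f(R\cap(U'\times X'))$.}
\smallskip

Shrink $U'$ about $y_0$ so that $f(y,a)<t<f(y,b)$ for all $y\in U'$. For each nonempty member $W$ of a countable base of $X'$, the set $\{y\in U':f(y,\cdot)\equiv t\text{ on }W\}$ is closed in $U'$, and has empty interior by Lemma~\ref{l:collapse}(i). Baire's theorem gives $y\in U'$ outside all these sets. Then the closures in $X'$ of the nonempty sets $\{x\in X':f(y,x)<t\}$ and $\{x\in X':f(y,x)>t\}$ cover $X'$. By connectedness they have a common point $x$. Thus $f(y,x)=t$ and $(y,x)\in R$, which proves $(\ast)$.

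Applying $(\ast)$ to small neighbourhoods $U'\times X'$ of a point of $R$, we see that $f|_R$ is open. By Lemma~\ref{l:collapse}(ii), $R\subseteq\Sigma\cap\Omega=\emptyset$. Now $(\ast)$, applied to the whole box, shows that $f$ is constant on each plaque. So is $g$: fix $x_0\in X$ and apply Definition~\ref{d:adm} to the inclusion $\alpha$ of the box and to $\beta(y,x)=(y,x_0)$.

\emph{Step 2: the general case.} Let $k\in\Pi\cap\Omega$. The set $F=\{s\in\Pi:\varphi(s)=\varphi(k)\}$ is closed in $\Pi$ and contained in $\Omega$. Each of its points therefore lies in a smaller box $U'\times X'\subseteq\Omega$, so $F$ is open in $\Pi$ by Step~1. Hence $F=\Pi$, and $\varphi$ is constant on $\cl\Pi$ by continuity.
\end{proof}

\section{Continua in $\DCP$}\label{s:main}

We first show that, under condition (a), it is enough to prove that $\Omega$ is empty. We then prove this for each of our three classes of continua.

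\subsection*{Arc components}
The following proposition takes the place of~\cite[Lemma~4.1, Theorem~4.2 and Lemma~4.6]{Ki26}, whose reasoning it adapts.

\begin{proposition}\label{p:global}
Let $K$ be a continuum satisfying condition (a) of Theorem~\ref{ti:teeth}. If $\Omega=\emptyset$, then all levels are collapsed.
\end{proposition}

\begin{proof}
For $c\in f(K)$ put $Z_c^+=Z_c\cap\cl\{f>c\}$ and $Z_c^-=Z_c\cap\cl\{f<c\}$. We first show:

\smallskip
$(\ast\ast)$ \emph{if some arc meets both $\{f>c\}$ and its complement, then $g$ is constant on $Z_c^+$; likewise for $\{f<c\}$ and $Z_c^-$.}
\smallskip

Follow the arc from a point of $\{f>c\}$ until it first meets $Z_c$, at a point $a$. The resulting subarc $\gamma$ satisfies $\gamma\cap Z_c=\{a\}$ and $f(\gamma)=[c,c']$ with $c'>c$. Every point of $\varphi(\Sigma)$ in the open strip $(c,c')\times\R$ belongs to the compact set $\varphi(\gamma)$, because its level is collapsed and is attained on $\gamma$. Since $\Omega=\emptyset$, the set $\varphi(\Sigma)$ is dense in $\varphi(K)$. So every point of $\varphi(K)$ in the strip belongs to $\varphi(\gamma)$. Passing to limits, we get $\varphi(Z_c^+)\subseteq\varphi(\gamma)$, and thus $\varphi\equiv\varphi(a)$ on $Z_c^+$. This proves $(\ast\ast)$.

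Suppose that $c$ is not collapsed. By Lemma~\ref{l:collapse}(i), $Z_c$ is nowhere dense, so $K=\cl\{f>c\}\cup\cl\{f<c\}$. Hence $Z_c=Z_c^+\cup Z_c^-$, and since $K$ is connected these two sets meet unless one of them is empty. Thus $g$ is nonconstant on one of them, say on $Z_c^+$. By $(\ast\ast)$, the nonempty open set $\{f>c\}$ is a union of arc components.

Let $u\in Z_c$ and let $P$ be its arc component. Then $P\subseteq\{f\le c\}$, so $P$ is not dense, and $u\in\cl\Int P$ by (a). As $Z_c$ is nowhere dense, it follows that $u\in\cl(P\cap\{f<c\})$. This shows both that $Z_c=Z_c^-$ and that some arc joins $\{f<c\}$ to $Z_c$. By $(\ast\ast)$, $g$ is constant on $Z_c$, a contradiction.
\end{proof}

\subsection*{Rooted teeth}

\begin{proof}[Proof of Theorem~\ref{ti:teeth}]
By Corollary~\ref{c:reduce} and Proposition~\ref{p:global}, it suffices to show that $\Omega=\emptyset$. Suppose not. By Proposition~\ref{p:plaque}, $\Omega$ contains the root of every open tooth that it meets. So by (b) it contains a point $v$ that lies in $\cl L(K)$ or is a star point.

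If $v\in\cl L(K)$, then $\Omega$ meets $L(K)$, and so contains a nonempty connected, locally connected open set $S$. This set is a plaque, so $\varphi$ is constant on it.

If $v$ is a star point, let $S\subseteq\Omega$ be a neighbourhood as in Definition~\ref{d:tooth}(iii). Each $p\in S\setminus\{v\}$ lies on an open tooth whose closure contains $v$, so $\varphi(p)=\varphi(v)$ by Proposition~\ref{p:plaque}.

In both cases $f$ is constant on a nonempty open set $S\subseteq\Omega$, contrary to Lemma~\ref{l:collapse}(i).
\end{proof}

\subsection*{The Cantor grid}
A \emph{cell} of order $n$ is a set $Q=G\cap(I\times J)$, where $I$ and $J$ are among the $2^n$ closed intervals left after $n$ steps of the construction of $C$. It is the union of four cells of order $n+1$, its \emph{subcells}, and four \emph{bridges}, one between each pair of adjacent subcells. Up to the order of the coordinates, a bridge has the form $A\times(a,b)$, where $A$ is a nonempty clopen subset of $C$ and $(a,b)$ is a gap of $C$. It is a box in $G$, and each of its plaques has one end point in each of the two subcells that it joins. We say that $Q$ \emph{straddles} $t$ if $\min_Qf<t<\max_Qf$.

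\begin{proof}[Proof of Theorem~\ref{ti:grid}]
Since $G$ is arc connected, it again suffices to show that $\Omega=\emptyset$. Suppose not. Every point of $G\setminus(C\times C)$ lies on a plaque with end points in $C\times C$. By Proposition~\ref{p:plaque}, $\Omega$ contains a point of $C\times C$, and hence a cell $Q_0$.

\emph{If a cell $Q\subseteq Q_0$ straddles $t$, then so does one of its subcells.} Otherwise, on each subcell either $f\ge t$ or $f\le t$. On each bridge of $Q$ the function $f$ takes a value other than $t$, by Lemma~\ref{l:collapse}(i). By Proposition~\ref{p:plaque}, every value taken on a bridge is also taken on both subcells that it joins. So the same inequality holds on all four subcells, and then on the bridges too. Thus $Q$ does not straddle $t$, a contradiction.

Let $R$ be the set of points $z\in Q_0\cap(C\times C)$ such that every cell $Q$ with $z\in Q\subseteq Q_0$ straddles $f(z)$. If $Q\subseteq Q_0$ straddles $t$, then repeated subdivision gives a nested sequence of cells straddling $t$, which shrinks to a point $z\in R\cap Q$ with $f(z)=t$. Hence
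\[
\bigl(\min\nolimits_Qf,\ \max\nolimits_Qf\bigr)\subseteq f(R\cap Q)\qquad\text{for every cell }Q\subseteq Q_0.
\]
Applied to small cells containing a point of $R$, this shows that $f|_R$ is open. Applied to $Q_0$, on whose bridges $f$ is not constant, it shows that $R\ne\emptyset$. But $R\subseteq\Sigma\cap\Omega=\emptyset$ by Lemma~\ref{l:collapse}(ii).
\end{proof}

\subsection*{Solenoids and the buckethandle continuum}
A solenoid is an inverse limit of unit circles under maps $z\mapsto z^{n_i}$ with $n_i\ge2$. We use two standard facts: its arc components are dense, and each of its points has an open neighbourhood homeomorphic to $C\times(0,1)$. The buckethandle continuum is the inverse limit of intervals under the tent map or, after the substitution $x=\cos\pi t$, of copies of $[-1,1]$ under $x\mapsto2x^2-1$.

\begin{proof}[Proof of Theorem~\ref{ti:sol}]
Let $K$ be a solenoid and suppose that $k\in\Omega$. A path in a box $C\times(0,1)$ stays in one plaque. So any path starting at $k$ can be cut into finitely many consecutive parts, each lying in a plaque. Applying Proposition~\ref{p:plaque} to these in turn, we find that $\varphi$ is constant on the path. Thus $\varphi$ is constant on a dense arc component, hence on $K$, contrary to Lemma~\ref{l:collapse}(i). So $\Omega=\emptyset$. By Proposition~\ref{p:global} and Corollary~\ref{c:reduce}, $K$ and its open images are in $\DCP$.

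It is well known that the buckethandle continuum is an open image of the solenoid with all $n_i=2$. Indeed, $(z_i)\mapsto(\operatorname{Re}z_i)$ maps this solenoid onto it, and the fibres are the orbits of the involution $(z_i)\mapsto(\bar z_i)$. By compactness this is a quotient map. It is open because the saturation of an open set is the union of that set and its image under the involution.
\end{proof}

\section{An open problem}\label{s:problems}

We do not know whether every arc connected continuum is in $\DCP$, a question raised in~\cite{Ki13} and again in~\cite{Ki26}. By Proposition~\ref{p:global}, it would suffice to answer the following in the affirmative.

\begin{problem}
Let $K$ be an arc connected continuum, let $f\in C(K)$, and let $g$ be $f$-admissible. Must $\varphi(\Sigma)$ be dense in $\varphi(K)$?
\end{problem}

\begin{thebibliography}{9}

\bibitem{Di70}
S.~Z. Ditor, \emph{On a lemma of Milutin concerning averaging operators in continuous function spaces}, Trans. Amer. Math. Soc. \textbf{149} (1970), 443--452.

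\bibitem{Di73}
S.~Z. Ditor, \emph{Averaging operators in $C(S)$ and lower semicontinuous sections of continuous maps}, Trans. Amer. Math. Soc. \textbf{175} (1973), 195--208.

\bibitem{Ki10}
A.~K. Kitover, \emph{Bicommutants of multiplication operators}, Positivity \textbf{14} (2010).

\bibitem{Ki13}
A.~K. Kitover, \emph{Double commutants of multiplication operators on $C(K)$}, arXiv:1305.6286 (2013).

\bibitem{Ki26}
A.~K. Kitover, \emph{Arc connected continua and the double commutant property}, arXiv:2611.20152 (2026).

\bibitem{Mi66}
E.~Michael, \emph{A selection theorem}, Proc. Amer. Math. Soc. \textbf{17} (1966), 1404--1406.

\bibitem{N}
J.~von Neumann, \emph{Zur Algebra der Funktionaloperationen und Theorie der normalen Operatoren}, Math. Ann. \textbf{102} (1930), 370--427.

\bibitem{PaR}
B.~de Pagter and W.~J. Ricker, \emph{Bicommutants of algebras of multiplication operators}, Proc. London Math. Soc. (3) \textbf{72} (1996), 458--480.

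\end{thebibliography}

\end{document}
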